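\documentclass[11pt, notitlepage]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lg}{\mathrm{L}^{\mathrm{g}}}
\newcommand{\Lq}{\mathrm{L}^{\mathrm{q}}}
\newcommand{\Bur}{\mathbb{A}_{\frac12}}
\newcommand{\Zh}{\underline{\mathbb{Z}}_{\frac12}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
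\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\un}{\underline{n}}
\newcommand{\GLh}{\widehat{GL}}

\begin{document}

\title{Hermitian forms over the Burnside group-ring and the Dotto--Ogle reformulation of the Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dotto and Ogle lifted the rational $L$-theoretic assembly map of a discrete group to the $L$-theory of the Burnside group-ring, and proved that the lift is non-zero on every polynomial with non-zero constant term. We give a short proof of their theorem. A Hermitian form over the Burnside group-ring with $2$ inverted is a Hermitian matrix together with a vector. Contracting a string of isometries against this vector gives a chain in the bar complex of the group, and this one formula takes the place of real topological Hochschild homology, the real trace map and the Kan--Thurston theorem.
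\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{DO} Dotto and Ogle attach a genuine $\Z/2$-spectrum $\KR(A)$ to a ring spectrum with anti-involution $A$, and study its geometric fixed points $\Lg(A)$ as a form of $L$-theory. Their main application concerns the Novikov conjecture for a discrete group $\pi$, which asserts the injectivity of the assembly map
\[
\cA\colon \Q[\beta,\beta^{-1}]\otimes H_\ast(B\pi;\Q)\longrightarrow \Lq_\ast(\Z[\pi])\otimes\Q,\qquad |\beta|=4,
\]
of quadratic $L$-theory. Let $\Bur$ and $\Zh$ be the Burnside Mackey functor and the constant Mackey functor $\underline{\Z}$, both with $2$ inverted. Counting the elements of a finite $\Z/2$-set defines the rank map
\[
d\colon \Lg_\ast(\Bur[\pi])\otimes\Q\longrightarrow \Lg_\ast(\Zh[\pi])\otimes\Q\cong \Lq_{\ast\geq 0}(\Z[\pi])\otimes\Q .
\]
The purpose of this paper is to give an elementary proof of their main theorem \cite[Theorem 3]{DO}.

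\begin{thm}[Dotto--Ogle]\label{intro}
For every discrete group $\pi$ there is a map of graded vector spaces
\[
\overline{\cA}\colon \Q[\beta]\otimes H_\ast(B\pi;\Q)\longrightarrow \Lg_\ast(\Bur[\pi])\otimes\Q
\]
such that $d\overline{\cA}=\cA$, and such that $\overline{\cA}(\underline{x})\neq 0$ whenever the polynomial $\underline{x}$ has non-zero constant term. The group $\pi$ satisfies the Novikov conjecture if and only if $\operatorname{im}\overline{\cA}\cap\ker d=0$.
\end{thm}

The proof in \cite{DO} constructs a trace from $\KR$ to real topological Hochschild homology $\THR$. It detects the constant term by H\o genhaven's calculation of $\THR$ of spherical group-rings \cite{Hog} and the compatibility of $\THR$ with rationalization, and it eliminates the other terms by the Kan--Thurston theorem. It also needs products on $\KR$ and a comparison of two assembly maps. Later work places these ideas in a larger theory: the Poincar\'e categories of \cite{CDH}, and the relation between real topological cyclic homology and normal $L$-theory, which goes back to \cite{WW} and is discussed in \cite{DMP}.

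Our proof uses none of this. With $2$ inverted, a form over the Burnside group-ring is a pair $(b,v)$ of an invertible Hermitian matrix $b$ and a column vector $v$. The map $d$ forgets $v$, and setting $v=0$ gives a section $s$. Let $\epsilon$ be the augmentation. To a string of isometries $a_1,\dots,a_p$ we assign the chain
\[
\epsilon(v_0)^{\mathsf T}\epsilon(b_0)^{-1}\cdot (a_1\otimes\dots\otimes a_p)\cdot \epsilon(v_p)
\]
in the bar complex of $\pi$, where adjacent matrix indices are summed over. This assignment is an additive chain map. It vanishes when $v=0$, and it is the identity on the group $\pi$ of automorphisms of the form $(1,1)$. It therefore gives maps
\[
H_\ast(B\pi;\Q)\stackrel{j}{\longrightarrow}\Lg_\ast(\Bur[\pi])\otimes\Q\stackrel{T}{\longrightarrow}H_\ast(B\pi;\Q)
\qquad\text{with}\qquad Tj=\id,\quad Ts=0 .
\]
If $c$ denotes the constant term, then $\overline{\cA}=s\cA+(\id-sd)jc$ satisfies $d\overline{\cA}=\cA$ and $T\overline{\cA}=c$, and the theorem follows. We also recover the module-theoretic reformulation \cite[Corollary 1]{DO}, and we show that our argument applies to the particular lift constructed in \cite{DO}. The real trace and the integral splitting for spherical group-rings \cite[Theorems 1 and 2]{DO} are neither used nor reproved.

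The section $s$, the map $j$ and the final periodicity argument are due to Dotto and Ogle. Our chain is modelled on the Dennis trace \cite[\S1.2, \S8.4]{LodCyc}. Its target is suggested by the formula $\Phi^{\Z/2}\THR(A)\simeq \Phi^{\Z/2}A\wedge_A\Phi^{\Z/2}A$ of \cite{DMPR}, which is not needed in the proof. The vector $v$ corresponds to the linear part of a Poincar\'e structure in \cite{CDH}.

The paper is organized as follows. In \S\ref{secone} we construct $T$, working only with matrices and the homology of groupoids. In \S\ref{sectwo} we check that the groups of \S\ref{secone} are the rational $\Lg$-groups. From \cite{DO} we take only the definitions of $\KR$ and of its products. In \S\ref{secthree} we deduce the theorem and its corollary.

\subsection*{Notation and conventions}

We write $G=\Z/2$, $k=\Z[\frac12]$ and $R=k[\pi]$. The conjugate transpose of a matrix $a$ over $R$, for the involution $g\mapsto g^{-1}$, is $a^\ast$. Homology has rational coefficients, and the homology of a groupoid is that of its nerve. All $G$-spectra are genuine.

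\section{Forms over the Burnside group-ring}\label{secone}

\subsection{Burnside forms and their Witt groups}

Let $J=\{t\in\pi\mid t^2=1\}$, and let $V=k[J]$ be the left $R$-module on which $\pi$ acts by conjugation. We write $\epsilon$ for both augmentations $R\to k$ and $V\to k$, and apply them to matrices entrywise. They respect matrix products, and $\epsilon(a^\ast)=\epsilon(a)^{\mathsf T}$.

\begin{definition}
A \emph{Burnside form} of rank $n\geq0$ is a pair $B=(b,v)$ of a matrix $b=b^\ast\in GL_n(R)$ and a column $v\in V^n$. The group $GL_n(R)$ acts on these by
\[
a\cdot(b,v)=(aba^\ast,av).
\]
We let $\cB$ be the groupoid of Burnside forms of all ranks, with morphisms $a\colon B\to a\cdot B$. Omitting $v$ throughout defines the usual groupoid $\cH$ of Hermitian forms on free $R$-modules. We let $\cF=\coprod_{n\geq 0}GL_n(R)$ be the groupoid of free modules.
\end{definition}

These groupoids are symmetric monoidal under block sum. There are functors
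\[
d\colon\cB\to\cH,\quad d(b,v)=b,\qquad\qquad s\colon\cH\to\cB,\quad s(b)=(b,0),
\]
which preserve block sums and satisfy $ds=\id$. The hyperbolic functor $h\colon\cF\to\cH$ sends $a\in GL_n(R)$ to the automorphism $a\oplus(a^\ast)^{-1}$ of $\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$. Finally, every $g\in\pi\subset GL_1(R)$ fixes the rank one form $(1,1)$, and this defines a functor $j\colon\pi\to\cB$.

For a homotopy associative and commutative $H$-space $Z$ with product $\mu$ we put
\[
Q_\ast(Z)=\coker\big(\mu_\ast-p_{1\ast}-p_{2\ast}\colon H_\ast(Z\times Z)\to H_\ast(Z)\big),
\]
where $p_1$ and $p_2$ are the projections.

\begin{definition}
The \emph{rational Witt groups} of $\cH$ and $\cB$ are
\[
W_\ast(\cH)=Q_\ast(\cH)/h_\ast H_\ast(\cF),\qquad\qquad W_\ast(\cB)=Q_\ast(\cB)/(sh)_\ast H_\ast(\cF).
\]
\end{definition}

The functors $d$ and $s$ induce maps between these groups with $ds=\id$, and $j$ induces a map $j\colon H_\ast(B\pi)\to W_\ast(\cB)$.

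\subsection{The trace of a string of isometries}

\begin{proposition}\label{key}
There is a map $T\colon W_\ast(\cB)\to H_\ast(B\pi)$, natural in $\pi$, such that $Tj=\id$ and $Ts=0$.
\end{proposition}

\begin{proof}
To a form $B=(b,v)$ we associate the row and the column
\[
x(B)=\epsilon(v)^{\mathsf T}\epsilon(b)^{-1},\qquad\qquad y(B)=\epsilon(v),
\]
with entries in $k$. Since $\epsilon(av)=\epsilon(a)\epsilon(v)$ and $\epsilon(aba^\ast)=\epsilon(a)\epsilon(b)\epsilon(a)^{\mathsf T}$, they satisfy
\begin{equation}\label{xy}
x(a\cdot B)\,\epsilon(a)=x(B),\qquad\qquad \epsilon(a)\,y(B)=y(a\cdot B).
\end{equation}
For a simplex $\sigma=(B_0\xleftarrow{a_1}B_1\leftarrow\dots\xleftarrow{a_p}B_p)$ of the nerve of $\cB$ we define
\[
\tau(\sigma)=\sum_{i_0,\dots,i_p}x(B_0)_{i_0}\,\big((a_1)_{i_0i_1}\otimes\dots\otimes(a_p)_{i_{p-1}i_p}\big)\,y(B_p)_{i_p}\ \in\ R^{\otimes_k p}=k[\pi^{p}].
\]
The target is the group of $p$-chains of the nerve of $\pi$. Its first and last face maps apply $\epsilon$ to the first and last tensor factor, and its inner face maps multiply adjacent factors. Thus $\tau$ commutes with the outer faces by \eqref{xy}, and with the inner faces by the rule for multiplying matrices. Its linear extension is a chain map, and induces $\tau_\ast\colon H_\ast(\cB)\to H_\ast(B\pi)$. It has the following properties.
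\begin{enumerate}[i)]
\item $\tau(\sigma\oplus\sigma')=\tau(\sigma)+\tau(\sigma')$. Indeed $x$ and $y$ take block sums to concatenations, and a term of $\tau(\sigma\oplus\sigma')$ is zero unless all its indices lie in the same block.
\item $\tau(s\sigma)=0$, because $y(b,0)=0$.
\item $\tau(j(g_1,\dots,g_p))=g_1\otimes\dots\otimes g_p$, because $x(1,1)=y(1,1)=1$.
\end{enumerate}
By i), the map $\tau_\ast$ factors through $Q_\ast(\cB)$. By ii), it vanishes on the image of $s_\ast$, and in particular on the image of $(sh)_\ast$. It therefore induces a map $T$ on $W_\ast(\cB)$ with $Ts=0$, and $Tj=\id$ by iii). The formula for $\tau$ is natural in $\pi$.
\end{proof}

\begin{remark}
For the trivial group and $p=0$ the formula reads $v^{\mathsf T}b^{-1}v$. If $b$ is an integral unimodular form and $v$ is its diagonal, this is the square of a characteristic element, the classical invariant of van der Blij \cite{vdB}.
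\end{remark}

\section{Real $K$-theory of the Burnside group-ring}\label{sectwo}

In this section we identify $W_\ast(\cB)$ and $W_\ast(\cH)$ with the groups in Theorem \ref{intro}. Rationally this requires only the sum and the transfer of $\KR$ up to homotopy, and both can be read off from its definition.

\subsection{Rational geometric fixed points of $\Gamma$-spaces}

We begin with some standard facts. Let $E$ be a $G$-spectrum. After inverting $2$, the first term of the isotropy separation sequence $E_{hG}\to E^G\to\Phi^GE$ has homotopy groups $(\pi_\ast E)_G$, and the norm maps these isomorphically to $(\pi_\ast E)^G$. Hence restriction and passage to geometric fixed points give an isomorphism
\begin{equation}\label{split}
\pi_\ast^GE[\tfrac12]\cong(\pi_\ast E[\tfrac12])^G\oplus\pi_\ast\Phi^GE[\tfrac12],
\end{equation}
in which the first summand is the image of the transfer.

An $H$-map $Z\to\Omega^\infty E$ is a \emph{group completion} if it induces an isomorphism $H_\ast(Z)[\pi_0(Z)^{-1}]\cong H_\ast(\Omega^\infty E)$.

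\begin{lemma}\label{indec}
Let $E$ be a connective spectrum and $Z\to\Omega^\infty E$ a group completion. The adjoint map $\Sigma^\infty Z_+\to E$ induces an isomorphism $Q_\ast(Z)\cong\pi_\ast E\otimes\Q$.
\end{lemma}

\begin{proof}
The adjoint induces a map $H_\ast(Z)=\pi_\ast(\Sigma^\infty Z_+)\otimes\Q\to\pi_\ast E\otimes\Q$. It factors through $Q_\ast(Z)$, because the class of $\mu$ in $E^0(Z\times Z)$ is the sum of the classes of $p_1$ and $p_2$.

Let $I$ be the augmentation ideal of the Pontryagin ring $H_\ast(Z)$. By the K\"unneth formula the image of $\mu_\ast-p_{1\ast}-p_{2\ast}$ is $\Q\cdot1+I^2$, so $Q_\ast(Z)=I/I^2$. The elements of $\pi_0Z$ act as the identity on $I/I^2$, so inverting them does not change it. We may therefore assume that $Z=\Omega^\infty E$. By the Milnor--Moore theorem \cite[Appendix]{MM}, $H_\ast(Z)$ is then the tensor product of $\Q[\pi_0E]$ with the free graded-commutative algebra on $\pi_{>0}E\otimes\Q$. Thus the Hurewicz map $\pi_\ast E\otimes\Q\to I/I^2$ is an isomorphism, and our map is left inverse to it.
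\end{proof}

A $G$-$\Gamma$-space $X$ is \emph{special} if $X(S_+)\to X(1_+)^S$ is a $G$-equivalence for every finite $G$-set $S$. The theorem of Segal and Shimakawa \cite{Segal,Shi} (see also \cite{MMO}) states that the associated $G$-spectrum $\mathbf X$ is then connective, and that the natural map $X(1_+)^H\to\Omega^\infty\mathbf X^H$ is a group completion for each subgroup $H$ of $G$. We let $\nabla\colon G_+\to1_+$ be the fold map.

\begin{lemma}\label{geom}
For a special $G$-$\Gamma$-space $X$, the map $\Sigma^\infty X(1_+)^G_+\to\mathbf X^G\to\Phi^G\mathbf X$ induces an isomorphism
\[
Q_\ast(X(1_+)^G)\big/\nabla_\ast H_\ast(X(G_+)^G)\cong\pi_\ast\Phi^G\mathbf X\otimes\Q .
\]
\end{lemma}

\begin{proof}
The $G$-$\Gamma$-space $X'=X(G_+\wedge-)$ is special, and it is equivalent to the coinduced object $\operatorname{Map}(G,X)$. Hence $\mathbf X'$ is coinduced, and every element of $\pi^G_\ast\mathbf X'$ is a transfer. The map $\nabla\colon\mathbf X'\to\mathbf X$ has a non-equivariant section. It follows that the image of $\pi_\ast^G\mathbf X'\to\pi_\ast^G\mathbf X$ is exactly the image of the transfer. By \eqref{split} the cokernel of this map is rationally $\pi_\ast\Phi^G\mathbf X\otimes\Q$. Now apply Lemma \ref{indec} to $(\mathbf X')^G$ and $\mathbf X^G$.
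\end{proof}

\subsection{The fixed points of real $K$-theory}

Let $K$ be $\Bur$ or $\Zh$, let $HK$ be a commutative orthogonal $G$-ring spectrum modelling its Eilenberg--MacLane spectrum, and let $A=HK\wedge\pi_+$. By definition $\Lg(K[\pi])=\Phi^G\KR(A)$. We recall the $G$-$\Gamma$-space $\KR(A)$ from \cite[\S\S2.1--2.4]{DO}.

For a finite set $S$ and $\un\in\mathbb N^S$, consider the set of monomial matrices
\[
Y_{\un}=\{g\,e^u_{il}\mid g\in\pi,\ u\in S,\ 1\leq i,l\leq n_u\}.
\]
Multiplication of matrix units makes $M_{\un}=HK\wedge(Y_{\un})_+$ a non-unital ring spectrum, with $\pi_0M_{\un}=\prod_uM_{n_u}(R)$. Its anti-involution $w$ combines the involution of $HK$ with conjugate transposition. Let $\GLh_{\un}$ be the union of the invertible components of $\Omega^\infty_IM_{\un}$. Here $\Omega^\infty_I$ is B\"okstedt's model for the infinite loop space. It takes ring spectra with anti-involution to monoids with anti-involution, and is $G$-equivalent to the genuine infinite loop space functor \cite[\S1.2]{DMPR}. Then
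\[
\KR(A)(S_+)=\coprod_{\un\in\mathbb N^S}B^\sigma(\cE_{\un}\times\GLh_{\un}).
\]
In this formula $B^\sigma$ is the thick realization of the subdivided nerve $[p]\mapsto N_{2p+1}$, on which $G$ acts by reversing a string of morphisms and applying the duality. The groupoid $\cE_{\un}$ has exactly one morphism between any two objects. Its objects are coherent systems of permutations, each of which prescribes how to place the blocks in the block sums formed from $\un$. A map $S_+\to S'_+$ discards the blocks over the basepoint and takes the block sum in each remaining fibre. On a morphism, the two ends of its $\cE_{\un}$-component prescribe the placement of the rows and of the columns, respectively.

\begin{proposition}\label{compare}
There are natural isomorphisms
\[
\Lg_\ast(\Bur[\pi])\otimes\Q\cong W_\ast(\cB),\qquad\qquad\Lg_\ast(\Zh[\pi])\otimes\Q\cong W_\ast(\cH),
\]
under which the rank map is induced by the functor $d$.
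\end{proposition}

\begin{proof}
We treat $K=\Bur$. Let $S$ be a finite $G$-set, with involution $u\mapsto\bar u$. Only the invariant $\un$ contribute to $\KR(A)(S_+)^G$. For these we compose $w$ with the action on $S$, so that it acts on $Y_{\un}$ by $g\,e^u_{il}\mapsto g^{-1}e^{\bar u}_{li}$. The fixed elements of $Y_{\un}$ are the $t\,e^u_{ii}$ with $t\in J$ and $u\in S^G$.

\emph{The components.} The transfer of $\Bur$ has cokernel $k$, so $\Phi^GHK\simeq Hk$ by \eqref{split}. Thus $M_{\un}$ and $\Phi^GM_{\un}$ have homotopy groups $k[Y_{\un}]$ and $k[Y_{\un}^G]$, concentrated in degree zero. By \eqref{split} again, $\GLh_{\un}$ and $\GLh{}_{\un}^G$ have weakly contractible components. The components of the former are the elements of $\prod_uGL_{n_u}(R)$. Those of the latter are the pairs
\begin{equation}\label{pairs}
(b,v)\in\prod_{u\in S}GL_{n_u}(R)\times\prod_{u\in S^G}V^{n_u}\qquad\text{with}\quad b_{\bar u}=b_u^\ast .
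\end{equation}

The monoid $\GLh_{\un}$ acts on its fixed points by $a\cdot m=a\,m\,w(a)$. On the first coordinate of \eqref{pairs} this is $b_u\mapsto a_ub_ua_{\bar u}^\ast$. On the second coordinate it is induced by the map of spectra
\[
M_{\un}\wedge\Phi^GM_{\un}\longrightarrow\Phi^G(M_{\un}\wedge M_{\un}\wedge M_{\un})\longrightarrow\Phi^GM_{\un},
\]
where $G$ interchanges the outer factors of the middle term, the first map is the diagonal into these factors, and the second is the multiplication. This action is therefore bilinear. On basis elements it is
\[
(g\,e_{il})(t\,e_{rr})(g^{-1}e_{li})=\delta_{lr}\,gtg^{-1}e_{ii},
\]
so it is the usual action $v_u\mapsto a_uv_u$ of matrices on columns.

\emph{The fixed points.} A fixed $p$-simplex of the subdivided nerve of $\GLh_{\un}$ has the form
\[
(a_1,\dots,a_p,m,w(a_p),\dots,w(a_1)),\qquad m\in\GLh{}_{\un}^G .
\]
These simplices form the bar construction of the above action. The factor $\cE_{\un}$ contributes a copy of its own nerve, which is contractible. Thick realization commutes with fixed points and preserves levelwise weak equivalences. Passing to components thus identifies $\KR(A)(S_+)^G$ with the classifying space of the action groupoid of the pairs \eqref{pairs}, taken over all invariant $\un$.

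This groupoid is a product over the orbits of $S$. A fixed point contributes $\cB$. A free orbit contributes the pairs $(b,b^\ast)$, on which $GL_n(R)^2$ acts by $(a,a')\cdot b=ab\,a'^\ast$. This action is transitive, and the stabilizer of $1$ consists of the pairs $(a,(a^\ast)^{-1})$. Projection to the first coordinate therefore identifies this factor with $B\cF$. Non-equivariantly, the same passage to components gives $\KR(A)(S_+)\simeq(B\cF)^S$. These descriptions show that $\KR(A)$ is special, and that
\[
\KR(A)(1_+)^G\simeq B\cB,\qquad\qquad\KR(A)(G_+)^G\simeq B\cF .
\]

\emph{The fold maps.} Let $S$ have two elements. To compute the fold map we may restrict to the object of $\cE_{\un}$ that places the first block before the second. If $G$ acts trivially on $S$, the fold map is then the block sum of $\cB$. If $S=G$, the involution interchanges the two placements. In the middle morphism of a fixed simplex, the rows and the columns are then placed in opposite orders. Hence the fold map sends $(b,b^\ast)$ to $\left(\begin{smallmatrix}0&b\\b^\ast&0\end{smallmatrix}\right)$, and sends $(a,a')$ to $a\oplus a'$. The vector of the resulting form is zero, since $Y_{\un}^G$ is empty. So $\nabla$ is the functor $sh$, and Lemma \ref{geom} gives the first isomorphism.

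For $K=\Zh$ the transfer is surjective, so $\Phi^GHK$ is trivial and the same proof applies with $v$ omitted. The rank map is the identity on the underlying ring $R$, so it sends $(b,v)$ to $b$.
\end{proof}

\subsection{Comparison with quadratic $L$-theory}\label{secL}

By Lemma \ref{indec}, $W_\ast(\cH)$ is the rationalized cokernel of the hyperbolic map from the $K$-theory to the Hermitian $K$-theory of free $R$-modules. These cokernels are Karoubi's higher Witt groups. The isomorphism
\begin{equation}\label{classical}
W_\ast(\cH)\cong\Lq_{\ast\geq0}(\Z[\pi])\otimes\Q
\end{equation}
that appears in the statement of Theorem \ref{intro} is the combination of two classical results.
\begin{enumerate}[i)]
\item For a ring with involution containing $\frac12$, the higher Witt groups in degrees $n\geq0$ are naturally isomorphic to the $L$-groups after inverting $2$ (\cite[3.2.6]{Lod76}; see also \cite[Theorem 7.6 and Appendix A]{Sch}). The choice of free or projective modules affects these groups only by $2$-torsion.
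\item The map $\Lq_\ast(\Z[\pi])\to\Lq_\ast(\Z[\frac12][\pi])$ is an isomorphism after inverting $2$ (\cite{Ran81}; see also \cite[Proposition 3.9]{BF}).
\end{enumerate}
Our proof works for any choice of the graded isomorphism \eqref{classical}. In particular it does not require \eqref{classical} to be compatible with products or assembly maps.

\section{Application to the Novikov conjecture}\label{secthree}

We use Proposition \ref{compare} and \eqref{classical} as identifications. The connective assembly map, which is the restriction of $\cA$ to $\Q[\beta]\otimes H_\ast(B\pi)$, then takes values in $W_\ast(\cH)$. Let $c\colon\Q[\beta]\otimes H_\ast(B\pi)\to H_\ast(B\pi)$ be the constant term. Theorem \ref{intro} is contained in the following statement.

\begin{theorem}\label{main}
The map
\begin{equation}\label{lift}
\overline{\cA}=s\cA+(\id-sd)jc\colon\ \Q[\beta]\otimes H_\ast(B\pi)\longrightarrow\Lg_\ast(\Bur[\pi])\otimes\Q
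\end{equation}
satisfies $d\overline{\cA}=\cA$ and $T\overline{\cA}=c$. In particular it is non-zero on polynomials with non-zero constant term. The Novikov conjecture for $\pi$ is equivalent to the condition $\operatorname{im}\overline{\cA}\cap\ker d=0$.
\end{theorem}

The module structure of $\Lg$ gives a second form of this condition \cite[Corollary 1]{DO}. Let $s(1)\in\Lg_0(\Bur)\otimes\Q$ be the image under $s$ of the unit of $\Lg_0(\Zh)\otimes\Q$. It is the class of the Burnside form $(1,0)$ for the trivial group.

\begin{corollary}\label{cor}
For all $\underline x\in\Q[\beta]\otimes H_\ast(B\pi)$ we have $s\cA(\underline x)=s(1)\cdot\overline{\cA}(\underline x)$. The Novikov conjecture for $\pi$ is equivalent to the injectivity of multiplication by $s(1)$ on the image of $\overline{\cA}$.
\end{corollary}

\begin{proof}[Proof of \ref{main}]
The identity $ds=\id$ gives $d\overline{\cA}=\cA$. The identities $Ts=0$ and $Tj=\id$ of Proposition \ref{key} give $T\overline{\cA}=Tjc=c$.

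Suppose that $\cA$ is injective. If $d\overline{\cA}(\underline x)=0$ then $\underline x=0$, so $\operatorname{im}\overline{\cA}\cap\ker d=0$.

Conversely, suppose that this intersection is zero. A non-zero element of $\Q[\beta,\beta^{-1}]\otimes H_\ast(B\pi)$ can be written as $\beta^l\underline x$, where $l\in\Z$ and $\underline x$ is a polynomial with $c(\underline x)\neq0$. Then $\overline{\cA}(\underline x)\neq0$, and so $\cA(\underline x)=d\overline{\cA}(\underline x)\neq0$. The assembly map is $\Q[\beta,\beta^{-1}]$-linear \cite[Appendix B]{Ran92}, and therefore $\cA(\beta^l\underline x)=\beta^l\cA(\underline x)\neq0$.
\end{proof}

\begin{proof}[Proof of \ref{cor}]
The action of $\Lg(\Bur)$ on $\Lg(\Bur[\pi])$ is defined by the pairing of $\Gamma$-spaces that comes from the Kronecker product of matrices \cite[\S2.5]{DO}. Restriction and geometric fixed points are multiplicative, so on the components \eqref{pairs} this pairing is
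\begin{equation}\label{tensor}
(b',v')\otimes(b,v)=(b'\otimes b,\,v'\otimes v).
\end{equation}
By Lemma \ref{geom} every rational class comes from the homology of the groupoid of forms, so the module structure is induced by this functor. Tensoring with $(1,0)$ is the functor $sd$. Hence $s(1)\cdot\overline{\cA}(\underline x)=sd\overline{\cA}(\underline x)=s\cA(\underline x)$. Since $s$ is injective, the kernel of multiplication by $s(1)$ is $\ker d$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Our argument also applies to the lift constructed in \cite[\S4]{DO}. The section used there is induced by half the transfer, which has trivial geometric component, so it is our $s$. The restricted assembly map used there comes from the fixed simplices $(g_1,\dots,g_p,1,g_p^{-1},\dots,g_1^{-1})$, so it is our $j$. That lift sends $1\otimes z$ to $j(z)$, and sends $\beta^m\otimes z$ to $s(\beta)^m\cdot j(z)$ for $m\geq1$. By \eqref{tensor} the latter class is $s(\beta^m\cdot dj(z))$.

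The lift of \cite{DO} is therefore given by \eqref{lift}, with $\cA$ replaced by the $\Lg$-theoretic assembly map $\cA'(\beta^m\otimes z)=\beta^m\cdot dj(z)$. In particular $T$ recovers the constant term from that lift as well. If \eqref{classical} is chosen to identify $\cA$ with $\cA'$, as it is in \cite[\S2.7]{DO}, then the two lifts are equal.
\end{remark}

\end{document}
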